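# Large distances in dense subsets of $\mathbb Z^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Fourier transform of the lattice points on a sphere in $\mathbb Z^3$ is small, uniformly away from rational frequencies of small height, whenever the squared radius is large and $\not\equiv0,4,7 \pmod 8$. We deduce Magyar's theorem on large distances in dense subsets of $\mathbb Z^D$, proved by him for $D\ge5$, in dimension three. This is the lowest dimension in which it can hold. We also obtain a spherical mean ergodic theorem for $\mathbb Z^3$, a three-square theorem for Beatty sequences, and phase-space equidistribution for several point scatterers on the three-torus.

## 1. Introduction

### Previous results

A measurable planar set of positive upper density contains all large distances (Furstenberg–Katznelson–Weiss [FKW]; see also Bourgain [Bo]). Magyar [M3] proved the lattice analogue: if $D\ge5$ and $A\subset\mathbb Z^D$ has positive upper Banach density, there is $q$ such that $q\sqrt n$ is a distance in $A$ for every large $n$. The refinements of Lyall–Magyar [LM], Bulinski [Bu] and Giannitsi–Palsson [GP] also assume $D\ge5$. So does Magyar's ergodic theorem for spheres [M1].

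These results rest on the decay of exponential sums over lattice spheres. The best approximation formula for those sums [MSW, M2, Hug] has normalized error $O(n^{(3-D)/4+\varepsilon})$. This is still a saving for $D=4$, but it is worse than trivial for $D=3$.

Write $e(t)=e^{2\pi it}$ and
$$E_n=\{\xi\in\mathbb Z^3:|\xi|^2=n\},\qquad r(n)=|E_n|,\qquad W_n(x)=\frac1{r(n)}\sum_{\xi\in E_n}e(\xi\cdot x).$$
The theorems of Duke [Du] and Duke–Schulze-Pillot [DS] concern frequencies $x$ very close to rationals of small denominator. I know of no earlier proof, even under the generalized Riemann hypothesis, that $W_n(x)\to0$ at a frequency such as $(\sqrt2,0,0)$.

### New results

Call $n$ *admissible* if $n\not\equiv0,4,7\pmod 8$. Every positive sum of three squares is $4^sn'$ with $n'$ admissible, and $E_{4^sn'}=2^sE_{n'}$. Define the height
$$H_n(x)=\min\{v+\sqrt n\,|vx-a|:\ v\in\mathbb N,\ a\in\mathbb Z^3\}.$$

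**Theorem 1.** For all admissible $n\ge2$ and all $x\in\mathbb R^3$,
$$W_n(x)\ll_\varepsilon H_n(x)^{-1/2+\varepsilon}+(\log n)^{-1/20}.$$

**Theorem 2.** For every $\varepsilon>0$ and $b\in\mathbb N$ there is $Q\in\mathbb N$ with the following property. Let $A\subset\mathbb Z^3$ have upper Banach density $\delta>0$. Then there are $q\mid Q$ and $n_0$ such that, for every sum of three squares $n\ge n_0$ with $4^b\nmid n$, some $y\in A$ satisfies
$$|A\cap(y+qE_n)|>(\delta-\varepsilon)|E_n|.$$
In particular, if $\varepsilon\le\delta$, all these numbers $q\sqrt n$ are distances in $A$.

The restriction on the power of $4$ cannot be dropped, and the statement fails in $\mathbb Z^2$ (see §7).

**Theorem 3.** Let $n\to\infty$ through admissible integers.

(a) If $x\notin\mathbb Q^3$, the points $(\xi/\sqrt n,\ \xi\cdot x)$, $\xi\in E_n$, equidistribute in $S^2\times\mathbb R/\mathbb Z$.

(b) For a totally ergodic probability-preserving action $(T^\xi)$ of $\mathbb Z^3$ and $F\in L^2$, we have $r(n)^{-1}\sum_{\xi\in E_n}F\circ T^\xi\to\int F$ in $L^2$.

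(c) For irrational $\alpha_1,\alpha_2,\alpha_3>1$, the equation $n=\sum_i\lfloor\alpha_im_i\rfloor^2$ has $\sim r(n)/(8\alpha_1\alpha_2\alpha_3)$ solutions $m\in\mathbb N^3$.

Theorem 4, in §7, treats point scatterers.

### Method

For Theorem 4 we follow the plan of Yesha's proof of quantum ergodicity for a point scatterer [Y1]. He expands in Fourier modes, sets aside the spheres for which $n$ is divisible by a high power of $4$, and on each remaining sphere compares an upper bound for a Weyl sum (Duke's) with a lower bound for $r(n)$ (Siegel's). Our Weyl sums have an arbitrary linear phase, so we must prove the upper bound, which is Theorem 1. It saves only a power of $\log n$, so we need more than Siegel's theorem. We use the following recent result.

**Quasi-Riemann hypothesis** (OpenAI [O], preprint; see also [Li]). *No Dirichlet $L$-function vanishes in $\operatorname{Re}s>7/8$.*

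Theorems 1–4 depend on it, through (2.1) only. Any fixed zero-free half-plane $\operatorname{Re}s>1-c$ for real characters would suffice.

The delta method expresses $W_n(x)$ through Salié sums indexed by the lattice points in a thin tube in $\mathbb R^4$. We cut the tube into lines parallel to its shortest lattice vector. On each line the Salié sums run over the roots of a single quadratic congruence, and an idea of Hooley [Ho] gives a logarithmic saving. Huang [Hua] has combined Hooley's idea with the delta method for ternary forms under fixed congruence conditions.

The saving fails when the quadratic is reducible. We classify the frequencies for which this happens often. We then remove them by a van der Corput argument using Linnik's rotations, in the spirit of [EMV, Ve].

## 2. Preliminaries

Unless stated otherwise, $n$ is large and admissible. Put
$$R=\sqrt n,\qquad \mathcal L=\log n,\qquad Z=\exp((\log\mathcal L)^3),\qquad n=dk^2,$$
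with $d$ squarefree, so that $k$ is odd. We write $H=H_n$ and $e_q(t)=e(t/q)$, and $\mathbb E_\xi$ for the average over $E_n$. The functions $\tau,\sigma,\mu$ are the divisor, divisor-sum and Möbius functions.

**Primes.** Let $\chi$ be a nonprincipal real character modulo $N$. The zero-free half-plane and the explicit formula give
$$\sum_{p\le y}\chi(p)\log p\ll y^{7/8}\log^2(Ny).\tag{2.1}$$
Partial summation over $p>(\log N)^{16}$ then gives, uniformly in $y$,
$$\Big|\sum_{p\le y}\chi(p)/p\Big|\le\log\log\log(16N)+O(1).\tag{2.2}$$
For integers $1\le N\le n^{O(1)}$, splitting at $p=\mathcal L$ gives
$$\sum_{p\mid N}p^{-1+1/\log\mathcal L}\ll\log\log\mathcal L.\tag{2.3}$$

**Heights.** Let $U$ be a rational matrix with numerators and denominators at most $B\ge2$. Directly from the definition,
$$H(x\pm y)\le H(x)H(y),\qquad H(Ux)\le B^{O(1)}H(x).\tag{2.4}$$

**Quaternions.** Identify $\mathbb R^4$ with Hamilton's quaternions, $\mathbb R^3$ with the pure quaternions, and $\mathbb Z^4$ with the Lipschitz order $\mathcal O$. Put $h[\xi]=h\xi\bar h$. This map is $|h|^2$ times a rotation, and its adjoint is $\bar h[\,\cdot\,]$. Let $G$ and $G_\infty$ be the norm-one groups of $\mathcal O\otimes\widehat{\mathbb Z}$ and $\mathcal O\otimes\mathbb R$, with Haar probability measures.

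For odd $p$, fix an isomorphism $\mathcal O\otimes\mathbb Z_p\cong M_2(\mathbb Z_p)$. For odd $t$, the map $h\mapsto(h\mathbb Z_p^2)_p$ sends the elements of $\mathcal O$ of norm $t$ eight-to-one onto the families of sublattices of $\mathbb Z_p^2$ of index $p^{\operatorname{ord}_pt}$. Indeed, its fibres are the cosets $h\mathcal O^\times$, and it is onto by Jacobi's count $8\sigma(t)$. The next two lemmas are classical.

**Lemma 2.1.** Let $l$ be odd, and suppose $p^2\nmid n'$ for all $p\mid l$. For every function $F$,
$$\sum_{\zeta\in E_{n'l^2}}F(\zeta)=\frac18\sum_{j\mid l}\mu(j)\Big(\frac{-n'}j\Big)\sum_{|h|^2=l/j}\ \sum_{\xi\in E_{n'}}F(j\,h[\xi]).$$

*Proof.* Fix $\zeta$ and put $\omega=\zeta/l$, so $\omega^2=-n'$. The equation $\zeta=jh[\xi]$ means $\xi=h^{-1}\omega h$. This vector is integral exactly when $h\mathbb Z_p^2$ is $\omega$-stable for all $p\mid l$.

Let $p^\kappa\| l$ and $\chi=(\frac{-n'}p)$. The elementary divisors of $\omega$ are $p^{-s}$ and $p^{s+\operatorname{ord}_pn'}$ for some $0\le s\le\kappa$. Hence the largest stable sublattice, $\{y\in\mathbb Z_p^2:\omega y\in\mathbb Z_p^2\}$, has index $p^s$. It is free of rank one over the maximal order $\mathbb Z_p[\omega]$. Counting ideals, there are $N_i=\sum_{0\le t\le i-s}\chi^t$ stable lattices of index $p^i$. The coefficient of $F(\zeta)$ on the right is therefore $\prod_{p\mid l}(N_\kappa-\chi N_{\kappa-1})=1$. ∎

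Taking $F=1$ gives
$$r(n)=r(d)\prod_{p^\kappa\|k}\Big(\sigma(p^\kappa)-\Big(\frac{-d}p\Big)\sigma(p^{\kappa-1})\Big).$$
Each factor is $p^\kappa(1+O(1/p))$, and it grows at least $p$-fold when $\kappa$ increases by one. By Gauss and Dirichlet, $r(d)\asymp\sqrt d\,L(1,(\frac{-4d}\cdot))$. So (2.2) and (2.3) give
$$r(n)=R\mathcal L^{o(1)},\qquad r(n/j^2)\le r(n)/j\quad(j\mid k).\tag{2.5}$$

**Lemma 2.2.** Let $p$ be an odd prime. For $|h|^2=p$ put $\Lambda_h=\{\xi\in\mathbb Z^3:h[\xi]\equiv0 \bmod p\}$. Then $\xi\in\Lambda_h$ exactly when $\bar h\mathbb F_p^2$ is an eigenline of $\xi\bmod p$, and $\Lambda_h$ has index $p$. A vector $\xi\not\equiv0\pmod p$ lies in $\Lambda_h$ for at most $16$ values of $h$, and for exactly $16$ if $(\frac{-|\xi|^2}p)=1$.

*Proof.* We have $h[\xi]/p=\bar h^{-1}\xi\bar h$, which is integral exactly when $\xi$ preserves $\bar h\mathbb Z_p^2$. The traceless matrices preserving a given line form a plane. A nonzero traceless matrix has at most two eigenlines, and exactly two if minus its determinant is a nonzero square. ∎

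## 3. The delta method

In this section $D\in\{3,4\}$, $n\ge2$ is any integer, and $x\in\mathbb R^D$. For $P=(q,m)\in\mathbb R\times\mathbb R^D$ define the norm
$$\|P\|=|q|+R|qx-m|.$$
For integral $P$ with $q\ge1$ put
$$T(P)=q^{-(D+1)/2}\sum_{b\in(\mathbb Z/q)^\times}\ \sum_{s\in(\mathbb Z/q)^D}e_q\big(b(|s|^2-n)+m\cdot s\big).$$

**Lemma 3.1.** There is a function $J$, depending only on $n$ and $D$, such that
$$\sum_{\xi\in\mathbb Z^D,\ |\xi|^2=n}e(\xi\cdot x)=\sum_{1\le q\le R}\ \sum_{m\in\mathbb Z^D}T(q,m)\,J(q,|x-m/q|),\tag{3.1}$$
$$J(q,|x-m/q|)\ll R^{D-2}q^{(3-D)/2}\,\|P\|^{-1}(1+\|P\|/R)^{-10}.\tag{3.2}$$

*Proof.* We use the Duke–Friedlander–Iwaniec identity in the form of [HB, Theorem 1 and Lemma 5]. For integers $l$,
$$1_{l=0}=c_RR^{-2}\sum_{q\ge1}\ \sum_{b\in(\mathbb Z/q)^\times}e_q(bl)\,\Theta(q/R,\,l/R^2).$$
Here $c_R\ll1$, the smooth function $\Theta(\rho,t)$ vanishes for $\rho>\max(1,2|t|)$, and for $\rho,|t|\le1$,
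$$\partial_t^j\Theta(\rho,t)\ll_j\rho^{-1-j}\big(\rho^2+\min(1,\rho^2/t^2)\big).$$

Fix $w\in C_c^\infty(-\frac12,\frac12)$ with $w(0)=1$, and put $F_\rho(y)=w(|y|^2-1)\Theta(\rho,|y|^2-1)$. Insert the weight $w(|\xi|^2/n-1)$, detect $|\xi|^2=n$ by the identity, and apply Poisson summation modulo $q$. This gives (3.1) with
$$J=c_RR^{D-2}q^{(1-D)/2}\widehat F_\rho(u),\qquad \rho=q/R,\quad u=R(x-m/q).$$

A radial function $F$ supported in a fixed annulus satisfies $\widehat F(u)\ll\|F\|_1(1+|u|)^{-1}$, by the Fourier decay of surface measure. Apply this to $F_\rho$ and to its fifth iterated Laplacian, whose $L^1$ norms are $O(1)$ and $O(\rho^{-10})$. We get
$$\widehat F_\rho(u)\ll(1+|u|)^{-1}(1+\rho|u|)^{-10}.$$
Finally, $1+|u|=\|P\|/q$ and $1+\rho|u|\gg1+\|P\|/R$. ∎

Let $f$ be the multiplicative function with $f(p)=2$ and $f(p^\kappa)=(\kappa+1)(p^\kappa,n)^{1/2}$ for $\kappa\ge2$. A bar over an integer denotes its modular inverse.

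**Lemma 3.2.** For coprime $q_1,q_2$ we have $T(q_1q_2,m)=T(q_1,\bar q_2m)T(q_2,\bar q_1m)$. Also $T(q,m)\ll\tau(q)(q,n)^{1/2}$.

If $D=3$, then $|T(p^\kappa,m)|\le f(p^\kappa)$ for odd $p$, and $T(2^\kappa,m)\ll f(2^\kappa)$. Moreover
$$|T(p,m)|=\Big|\sum_{\nu^2\equiv n|m|^2\ (p)}e_p(\nu)\Big|\qquad(p\nmid2n).\tag{3.3}$$

*Proof.* The first statement is the Chinese remainder theorem. For odd $q=p^\kappa$, evaluating the Gauss sums gives
$$|T(q,m)|=q^{-1/2}\Big|\sum_{b}\Big(\frac bq\Big)^De_q\big(-bn-\overline{4b}\,|m|^2\big)\Big|.$$
The bounds of Weil and Salié [IK, §§11.7, 12.3] show that this is at most $2(q,n)^{1/2}$. Let $D=3$ and $q=p$. If $p\nmid n$, Salié's evaluation gives (3.3). If $p\mid n$, the sum is a Gauss sum or zero, so $|T|\le1$.

For $q=2^\kappa\ge8$, the sum of $e_q(b|s|^2+m\cdot s)$ over $s$ vanishes unless $2\mid m$. In that case it equals $q^{D/2}\gamma(b)e_q(-\bar b|m/2|^2)$, with $\gamma$ bounded and of period $8$. Expanding $\gamma$ in additive characters gives eight Kloosterman sums with first argument $-n+tq/8$. Weil's bound suffices, since $(-n+tq/8,q)\le8(n,q)$. ∎

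For $x=a/v+\beta$, let $M$ denote the part of (3.1) with $m/q=a/v$. It depends on $\beta$ only through $|\beta|$. A change of variable in $s$ gives the following.

**Invariance.** *$M$ is unchanged if we apply an element of $O_D(\widehat{\mathbb Z})$ to $a\bmod v$ and, independently, an element of $O_D(\mathbb R)$ to $\beta$.*

**Lemma 3.3.** Let $v\le B$. Let $\phi:\mathbb Z^4\to\mathbb C$ be periodic modulo $v$ with $|\phi|\le1$, and let $\Psi$ be a real quadratic form with coefficients $O(B)$. As $(g,g_\infty)$ ranges over $G\times G_\infty$, the sum
$$\sum_{|h|^2=l}\phi(gh)\,e\big(\Psi(g_\infty h/\sqrt l)\big)$$
varies by $O(B^8l^{3/4+\varepsilon})$.

*Proof.* We may assume $l\ge2$. Apply (3.1) with $D=4$, $R=\sqrt l$ and $x=a/v+u/R$. If $m/q\ne a/v$, then $1\le|vm-qa|\le v(1+|u|)\|P\|/R$. These terms therefore contribute
$$\ll v(1+|u|)R\sum_{q\le R}q^{-1/2}\tau(q)(q,l)^{1/2}\ll v(1+|u|)\,l^{3/4+\varepsilon}.$$
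The remaining part $M$ is invariant under the left multiplications by $g$ and $g_\infty$.

Now expand $\phi$ in characters modulo $v$. The coefficients have $\ell^1$ norm at most $v^2$. Multiply $e(\Psi)$ by a fixed smooth cutoff equal to $1$ on the unit sphere, and use Fourier inversion. The transform is $O((1+|u|/B)^{-6})$, so its integral against $1+|u|$ is $O(B^5)$. The total error is $O(v^3B^5l^{3/4+\varepsilon})$. ∎

## 4. Cancellation along lines

Return to $D=3$. Let $\lambda_1\le\dots\le\lambda_4$ be the successive minima of $\mathbb Z^4$ for $\|\cdot\|$, and let $N(X)$ count the lattice points of norm at most $X$. Minkowski's second theorem and the standard lattice point estimate give
$$\lambda_1\lambda_2\lambda_3\lambda_4\asymp R^3,\qquad N(X)\asymp\prod_i\max(1,X/\lambda_i).\tag{4.1}$$
For each $q$ there are $O((1+X/R)^3)$ values of $m$ with $\|(q,m)\|\le X$. In particular $N(R)\ll R$.

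Nonzero lattice points with $q=0$ have norm at least $R$. Hence $H:=H(x)=\lambda_1\ll R^{3/4}$. Choose $P_1=(v,a)$ attaining $H$; it is primitive. Put $c(P)=vm-qa$. This linear map has kernel $\mathbb RP_1$. Since $c(P)=v(m-qx)+q(vx-a)$,
$$|c(P)|\le\|(v,a)\|\,\|P\|/R.\tag{4.2}$$

A lattice point with $c(P)\ne0$ is *square* if $n|c(P)|^2$ is a perfect square, and *ordinary* otherwise. For a square point, $d$ divides $|c(P)|^2$. The points with $c(P)=0$ make up $M$.

**Proposition 4.1.** Suppose at most $R/Z^2$ square points have norm at most $R\mathcal L$. Then
$$W_n(x)=M/r(n)+O(\mathcal L^{-1/3}).$$

*Proof.* Let $\Sigma(X)$ be the sum of $|T(P)|$ over the points with $c(P)\neq0$, $1\le q\le R$ and $\|P\|\le X$. By (3.2) and (2.5), it suffices to prove
$$\sum_{X=1,2,4,\dots}X^{-1}(1+X/R)^{-10}\,\Sigma(X)\ll\mathcal L^{-0.34}.\tag{4.3}$$

*Step 1: sparse sets of moduli.* Let $Y\le R$ and $\theta=1/\log\mathcal L$. For nonnegative multiplicative $g$,
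$$\sum_{q\le Y}g(q)\le Y\prod_{p\le Y}\sum_{\kappa\ge0}g(p^\kappa)p^{-\kappa}.$$
For $g=f^{1+\theta}$, the Euler factor is $1+2^{1+\theta}/p+O(p^{-2})$ if $p\nmid n$, and $1+O(p^{-1+\theta})$ if $p\mid n$. By (2.3), $\sum_{q\le Y}f(q)^{1+\theta}\ll Y\mathcal L^3$. Hölder's inequality gives
$$\sum_{q\in\mathcal Q}f(q)\ll Y\mathcal L^3Z^{-\theta/2}\ll Y\mathcal L^{-10}\quad\text{if }\mathcal Q\subset[1,Y],\ |\mathcal Q|\ll Y/Z.\tag{4.4}$$

Put $z=R^{100/\log\mathcal L}$, and let $q_z$ be the part of $q$ composed of primes $p\le z$. Call $q$ *regular* if its squarefull part is at most $Z^2$ and $q_z\le R^{1/50}$.

Only $O(Y/Z)$ integers $q\le Y$ violate the first condition. For the second, take $\rho=10^5/\log z$. We have $p^\rho\ll1$ for $p\le z$, and $\sum_{p\le z}(p^\rho-1)/p\ll1$. So the same Euler product bound gives $\sum_{q\le Y}f(q)q_z^\rho\ll Y\mathcal L^3$, while $R^{\rho/50}=\mathcal L^{20}$. Therefore
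$$\sum_{q\le Y,\ q\text{ irregular}}f(q)\ll Y\mathcal L^{-10}.\tag{4.5}$$

*Step 2: reductions.* For $X>R\mathcal L$, the bound $\Sigma(X)\ll(X/R)^3R\mathcal L^3$ suffices.

If $X\le R/Z$ and $\Sigma(X)\ne0$, then $\lambda_2\le X$. By (4.1), $N(X)\ll(X/R)^2N(R)\ll X/Z$. Then (4.4) gives $\Sigma(X)\ll X\mathcal L^{-10}$, which suffices.

There remain $O((\log\mathcal L)^3)$ values of $X$, with $R/Z<X\le R\mathcal L$. For these, square points and irregular moduli are negligible, by the hypothesis and by (4.4) and (4.5) with $Y=\min(X,R)$.

Let $T^*(P)=|T(P)|$ if $q\in[1,R]$ is regular, and $T^*(P)=0$ otherwise. Put $K=\lfloor R^{1/5}\rfloor$, so that $KH\le X$. Since $c$ is constant on lines parallel to $P_1$, what is left of $\Sigma(X)$ is at most
$$\sum_{\substack{P_0\text{ ordinary}\\ \|P_0\|\le2X}}\ \frac1K\sum_{j=1}^KT^*(P_0+jP_1).\tag{4.6}$$

*Step 3: one line.* Fix $P_0=(q_0,m_0)$ in (4.6). Write $(q_j,m_j)=P_0+jP_1$ and $\Delta=n|c(P_0)|^2$. Then $\Delta\le n^2$, $\Delta$ is not a square, and $vm_j\equiv c(P_0)\pmod{q_j}$.

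For $p\le z$ and almost every $j\in\mathbb Z_p$, define
$$F_p(j)=\Big|\sum_{\nu^2\equiv\Delta\ (p)}e_p\big(\nu\,\overline{vq_j/p}\big)\Big|\qquad\text{if }p\nmid2v\Delta\text{ and }p\,\|\,q_j,$$
and $F_p(j)=f(p^{\operatorname{ord}_pq_j})$ otherwise. A regular $q\le R$ has at most $(\log\mathcal L)/100$ prime factors above $z$, and each divides it exactly once. So Lemma 3.2 gives
$$T^*(q_j,m_j)\ll\mathcal L^{0.007}\prod_{p\le z}F_p(j).$$

Let $s\le R^{1/50}$ be composed of primes $p\le z$, and fix a residue class modulo $s^2$. Let $\Omega\subset\prod_{p\le z}\mathbb Z_p$ be the set of $j$ in this class with $\operatorname{ord}_pq_j=\operatorname{ord}_ps$ for all $p\le z$. These sets are disjoint, they cover all $j$ with $T^*(q_j,m_j)\ne0$, and $\prod F_p$ is constant on each.

A nonempty $\Omega$ is obtained from its residue class by deleting one class modulo each prime $p\le z$ with $p\nmid sv$. As $K/s^2\ge z^2$, the upper bound sieve [HR, Theorem 2.2] shows that the number of $j\in[1,K]$ in $\Omega$ is
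$$\ll\frac K{s^2}\prod_{p\le z,\ p\nmid sv}\Big(1-\frac1p\Big)=K\operatorname{meas}(\Omega).$$
Summing over all $\Omega$,
$$\frac1K\sum_{j=1}^KT^*(q_j,m_j)\ll\mathcal L^{0.007}\prod_{p\le z}\int_{\mathbb Z_p}F_p.\tag{4.7}$$

There are three kinds of primes.

- Suppose $p\nmid2v\Delta$. Given $p\|q_j$, the residue $q_j/p$ is uniform in $\mathbb F_p^\times$. The mean of $|2\cos(2\pi t/p)|$ over $t\ne0$ is $4/\pi+O(1/p)$. Hence
$$\int F_p=1-\frac1p+\frac2{\pi p}\Big(1+\Big(\frac\Delta p\Big)\Big)+O(p^{-2}).$$
- If $p\mid2\Delta$ and $p\nmid v$, then $\int F_p=1+O(1/p)$.
- If $p\mid v$, then $\int F_p$ depends only on $q_0$ modulo $p^{\operatorname{ord}_pv}$, and its mean over $q_0$ is $1+O(1/p)$.

Let $\Phi(q_0)$ be the product of the factors of the third kind. It has period $v$, and its mean is $\mathcal L^{o(1)}$ by (2.3). Now use (2.2) for the nonprincipal character $(\frac{4\Delta}\cdot)$, together with (2.3) and $\log z=\mathcal L^{1-o(1)}$. The right side of (4.7) is
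$$\ll\Phi(q_0)\,\mathcal L^{0.007+2/\pi-1+o(1)}\ll\Phi(q_0)\,\mathcal L^{-0.35}.$$
Since $v\le X$, summing over $P_0$ bounds (4.6) by $(1+X/R)^3X\mathcal L^{-0.35+o(1)}$. This proves (4.3). ∎

Call $x$ *resonant* if there is a nonzero $c\in\mathbb Z^3$ with
$$|c|\le Z^3,\qquad n|c|^2\text{ a square},\qquad\operatorname{dist}(x\times c,\mathbb Z^3)\le Z^3/R.\tag{4.8}$$
Resonant frequencies exist only if $d\le Z^6$.

**Proposition 4.2.** Fix $\eta>0$. If $H(x)\ge n^\eta$ and $x$ is not resonant, then $W_n(x)\ll_\eta\mathcal L^{-1/3}$.

*Proof.* By (3.2) and Lemma 3.2,
$$M\ll R\sum_{j\le R}\frac{\tau(jv)(jv,n)^{1/2}}{jH}\ll Rn^\varepsilon H^{-1/2},$$
which is negligible. So it suffices to verify the hypothesis of Proposition 4.1.

Choose a lattice point $P_2=(v_2,a_2)$ of norm $\lambda_2$, independent of $P_1$. Let $\Pi$ be the plane they span, and put $c_2=c(P_2)\ne0$. By (4.1), $\lambda_2\ll Rn^{-\eta/3}$.

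Let $P\notin\Pi$ have norm at most $2R\mathcal L$. Then $c(P)$ and $c_2$ are independent, so
$$n|c(P+jP_2)|^2=b_2j^2+2b_1j+b_0$$
with integers $b_i$ of size $n^{O(1)}$ and $b_0b_2-b_1^2>0$. If this value is $y^2$, then
$$b_2y^2-(b_2j+b_1)^2=b_0b_2-b_1^2.$$
An equation $\alpha y^2+\beta t^2=\gamma$ with nonzero integer coefficients has $O((|\alpha\beta\gamma|B)^\varepsilon)$ integer solutions of size at most $B$ (Estermann; see [VW, Lemma 3.5]). Thus $P+jP_2$ is square for only $O(n^\varepsilon)$ values $1\le j\le n^{\eta/4}$. Averaging over $j$ as in (4.6), the number of square points outside $\Pi$ of norm at most $R\mathcal L$ is
$$\ll N(2R\mathcal L)\,n^{\varepsilon-\eta/4}=o(R/Z^2).$$

The plane $\Pi$ contains $O(R^2\mathcal L^2/(H\lambda_2))$ lattice points of norm at most $R\mathcal L$. None is square unless $n|c_2|^2$ is a square. So if the hypothesis of Proposition 4.1 fails, then $n|c_2|^2$ is a square and $H\lambda_2\le RZ^3$. In that case (4.2) gives $|c_2|\le Z^3$. Moreover
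$$x\times c_2=a\times a_2-(vx-a)\times(v_2x-a_2),$$
and the last term has length at most $H\lambda_2/R^2\le Z^3/R$. So $x$ is resonant, a contradiction. ∎

## 5. Major arcs

**Proposition 5.1.** If $v(1+R|\beta|)\le n^{1/200}$, then
$$W_n\Big(\frac av+\beta\Big)=\frac{\sin(2\pi R|\beta|)}{2\pi R|\beta|}\ \mathbb E_\xi\int_Ge_v(a\cdot g[\xi])\,dg+O(\mathcal L^{-1/3}).$$

*Proof.* We may assume $\gcd(v,a)=1$. Put $F(\xi)=e_v(a\cdot g[\xi])\,e(\beta\cdot g_\infty[\xi])$. We show that $\mathbb E_\xi F(\xi)$ varies by $O(\mathcal L^{-1/3})$ as $(g,g_\infty)$ ranges over $G\times G_\infty$. Integrating over this group then gives the result.

Suppose $d>\sqrt n$. We have $\mathbb E_\xi F=W_n(a'/v+\beta')$, where $a'\equiv\bar g[a]\pmod v$ and $\beta'=\bar g_\infty[\beta]$. Inequality (4.2), whose proof does not use minimality, shows that $(v,a')$ is a shortest vector for this frequency. It also gives $|c(P)|^2<d$ whenever $\|P\|\le R\mathcal L$, so no such $P$ is square. Now apply Proposition 4.1 and the invariance of $M$.

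Suppose $d\le\sqrt n$, so that $k\ge n^{1/4}$. Apply Lemma 2.1 with $n'=d$ and $l=k$. For fixed $j\mid k$ and $\xi\in E_d$, the sum over $|h|^2=k/j$ has the form in Lemma 3.3, with
$$\phi(h)=e_v(ja\cdot h[\xi]),\qquad\Psi(y)=k\beta\cdot y[\xi],\qquad B=n^{1/200}.$$
Since $r(n)\ge kr(d)$, the average varies by $O(n^{1/25}k^{-1/4+\varepsilon})=O(n^{-1/50})$. ∎

**Proof of Theorem 1 when $H(x)\le n^{1/200}$.** We first bound $G$-orbits from below. The image of $G$ modulo $p^\kappa$ has $\gg p^{3\kappa}$ elements. Indeed, it is $SL_2(\mathbb Z/p^\kappa)$ for odd $p$, and for $p=2$ every pure part in $4\mathbb Z_2^3$ occurs.

Suppose $g=s+y$, with $y$ pure, fixes modulo $p^\kappa$ a vector $b\not\equiv0\pmod p$. Then $2y\times b\equiv0$. Hence, for some $t$,
$$y\equiv tb,\qquad s^2+t^2|b|^2\equiv1$$
modulo $p^\kappa$, or modulo $2^{\kappa-1}$ if $p=2$. One of $s$ and $t|b|^2$ is a unit, so there are $O(p^\kappa)$ such $g$. It follows that every primitive vector modulo an integer $v'$ has an orbit of size $\gg v'^{\,2-\varepsilon}$.

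Write $x=a/v+\beta$ with $\gcd(v,a)=1$ and $H(x)=v(1+R|\beta|)$. For $\xi\in E_n$ put $j=\gcd(v,\xi)$ and $v'=v/j$. The function
$$b\mapsto\int_Ge_{v'}(b\cdot g[\xi/j])\,dg$$
on $(\mathbb Z/v')^3$ is constant on the orbit of $a$. By Parseval's identity, the sum of its squared absolute values is $O(v'^{\,1+\varepsilon})$. So its value at $a$ is $O(v'^{\,-1/2+\varepsilon})$.

By (2.5), the proportion of $\xi\in E_n$ divisible by $j$ is at most $1/j$. The main term in Proposition 5.1 is therefore
$$\ll(1+R|\beta|)^{-1}\sum_{j\mid v}j^{-1}(v/j)^{-1/2+\varepsilon}\ll H(x)^{-1/2+2\varepsilon}.\qquad∎$$

We record one more consequence. Let $p,p'$ be distinct odd primes not dividing $n$, with $pp'\le n^{1/200}$. Let $|h|^2=p$ and $|h'|^2=p'$. The indicator of $\Lambda_h\cap\Lambda_{h'}$ is an average of characters modulo $pp'$. Also, $G$ acts transitively on pairs of lines in $\mathbb F_p^2$ and $\mathbb F_{p'}^2$. So Proposition 5.1 and Lemma 2.2 give
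$$\mathbb E_\xi\,1_{\Lambda_h\cap\Lambda_{h'}}(\xi)\ll(pp')^{-1}+\mathcal L^{-1/3}.\tag{5.1}$$

## 6. Resonant frequencies

**Lemma 6.1.** Fix $\eta>0$. Let $Y\asymp\mathcal L^{1/9}$, and let $\mathcal P$ be a nonempty set of primes $p\in[Y,2Y]$ with $(\frac{-n}p)=1$. If $H(x)\ge n^\eta$, then
$$|W_n(x)|^2\ll_\eta|\mathcal P|^{-1}+\mathcal L^{-1/9}.$$

*Proof.* By Proposition 4.2 we may assume that (4.8) holds for some $c$. For $p\in\mathcal P$ and $\xi\in E_n$ put
$$U_p(\xi)=\frac1{16}\sum_{|h|^2=p}1_{\Lambda_h}(\xi)\,e(x\cdot h[\xi]/p).$$
By Lemma 2.2 the sum has exactly $16$ nonzero terms, so $|U_p|\le1$. The map $(\xi,h)\mapsto(h[\xi]/p,\bar h)$ is an involution on the pairs with $\xi\in E_n\cap\Lambda_h$. Hence $\mathbb E_\xi U_p=W_n(x)$. Averaging over $p$ and applying Cauchy–Schwarz,
$$|W_n(x)|^2\le|\mathcal P|^{-1}+\max_{p\ne p'}|\mathbb E_\xi U_p\overline{U_{p'}}|.$$
For $p\ne p'$,
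$$\mathbb E_\xi U_p\overline{U_{p'}}=\frac1{256}\sum_{|h|^2=p}\ \sum_{|h'|^2=p'}\mathbb E_\xi\,1_{\Lambda_h\cap\Lambda_{h'}}(\xi)\,e(\xi\cdot Bx),\tag{6.1}$$
where $By=\bar h[y]/p-\bar h'[y]/p'$.

Let $c_0$ be a primitive integer vector parallel to $c$, and let $c_1=\bar h'[c_0]$. Both are nonzero modulo $p$. Call $(h,h')$ *bad* if $p$ divides $\bar h[c_0]\cdot c_1$, and *good* otherwise.

*Bad pairs.* Modulo $p$, the map $\bar h[\,\cdot\,]$ has rank one and adjoint $h[\,\cdot\,]$. So a bad pair has $c_0\in\Lambda_{\bar h}$ or $c_1\in\Lambda_h$. By Lemma 2.2 there are at most $32$ bad $h$ for each $h'$. By (5.1), the bad pairs contribute $O(1/Y)$ to (6.1).

*Good pairs.* We have
$$|Bc_0|^2=2|c_0|^2-\frac{2\,\bar h[c_0]\cdot c_1}{pp'},$$
which has $p$-adic valuation $-1$. Since $p\nmid n$, it follows that
$$Bc\ne0\quad\text{and}\quad n|Bc|^2\text{ is not a rational square}.\tag{6.2}$$
The term $(h,h')$ in (6.1) is an average of values $W_n(x')$, with $x'=Bx+t/(pp')$ and $t\in\mathbb Z^3$. We claim that $H(x')\ge n^{\eta/2}$ and that $x'$ is not resonant.

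Write $x=\alpha c+y$ with $\alpha\in\mathbb R$ and $y=c\times(x\times c)/|c|^2$. By (4.8) and (2.4), $H(y)\le Z^{O(1)}$. Hence $x'=\alpha Bc+y'$ with $H(y')\le Z^{O(1)}$.

Let $b\ne0$ be any rational vector with numerators and denominators at most $Z^{O(1)}$. The matrix $cb^{\mathsf T}/|b|^2$ sends $\alpha b$ to $\alpha c=x-y$. So (2.4) gives
$$H(\alpha b)\ge n^\eta Z^{-O(1)}.\tag{6.3}$$
Taking $b=Bc$ shows that $H(x')\ge n^{\eta/2}$.

Suppose $x'$ satisfied (4.8) with a vector $c'$. By (6.2), $c'$ is not parallel to $Bc$, so $b=Bc\times c'\ne0$. But $\alpha b=x'\times c'-y'\times c'$ has height at most $Z^{O(1)}$, contradicting (6.3). This proves the claim.

By Proposition 4.2, the good pairs contribute $O(Y^2\mathcal L^{-1/3})=O(\mathcal L^{-1/9})$. ∎

**Proof of Theorem 1 when $H(x)>n^{1/200}$.** If $d>Z^6$, apply Proposition 4.2. Otherwise put $Y=\mathcal L^{1/9}$. Since $\log d\ll(\log\mathcal L)^3$, (2.1) gives $\gg Y/\log Y$ primes $p\in[Y,2Y]$ with $(\frac{-d}p)=1$.

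All of these primes might divide $k$, so we first remove some of them from $n$. Let $\mathcal P$ consist of the $\lfloor Y/\log^2Y\rfloor$ such primes for which $p^{\operatorname{ord}_pk}$ is smallest. Then
$$l:=\prod_{p\in\mathcal P}p^{\operatorname{ord}_pk}\le k^{O(1/\log Y)}=n^{o(1)}.$$
The integer $n'=n/l^2$ is admissible, and $(\frac{-n'}p)=1$ for all $p\in\mathcal P$. Lemma 2.1 gives $r(n)=l\,r(n')$ and
$$W_n(x)=\frac1{8l}\sum_{j\mid l}\mu(j)\sum_{|h|^2=l/j}W_{n'}(j\bar h[x]).$$
The absolute values of the coefficients sum to at most $\prod_{p\in\mathcal P}(1+O(1/p))\ll1$.

For $x'=j\bar h[x]$, (2.4) gives $H_n(x)\le(2l)^{O(1)}H_n(x')$, and clearly $H_n(x')\le lH_{n'}(x')$. Thus $H_{n'}(x')\ge n^{1/400}$. Lemma 6.1, applied to $n'$, gives
$$W_{n'}(x')\ll Y^{-1/2}\log Y\ll\mathcal L^{-1/20}.\qquad∎$$

## 7. Applications

### Proof of Theorem 2

Choose growing cubes $C_i$ such that $A_i=A\cap C_i$ satisfies $|A_i|/|C_i|\to\delta$. After passing to a subsequence, the measures $|C_i|^{-1}|\widehat{1_{A_i}}(x)|^2dx$ converge weakly to a measure $\nu$ on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$. It has mass $\delta$, and
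$$\int e(\xi\cdot x)\,d\nu(x)=\lim_i\frac{|A_i\cap(A_i-\xi)|}{|C_i|}.$$
For a fixed cube $C$, Cauchy–Schwarz gives $\int|\widehat{1_C}|^2|C|^{-2}d\nu\ge\delta^2$. Letting $C$ grow shows that $\nu(\{0\})\ge\delta^2$.

By Theorem 1 there is $V=V(\varepsilon)$ such that $|W_{n'}(x)|\le\varepsilon/3$ whenever $n'$ is large and admissible and $H_{n'}(x)>V$. Put $q_j=(2^bV!)^j$, $I=\lceil3/\varepsilon\rceil$ and $Q=q_I$. The sets
$$\{x\in\mathbb T^3:q_{j+1}x=0,\ q_jx\ne0\},\qquad0\le j<I,$$
are disjoint. Choose one of measure at most $\varepsilon\delta/3$, and let $q=q_j$.

Write $n=4^sn'$ with $s<b$ and $n'$ admissible, so that $W_n(qx)=W_{n'}(2^sqx)$. If $q_{j+1}x\ne0$, then $v2^sqx\neq0$ for all $v\le V$. Hence $H_{n'}(2^sqx)>V$ once $n$ is large. If $qx=0$, then $W_n(qx)=1$. Since $W_n$ is real and $|W_n|\le1$, Fatou's lemma gives
$$\liminf_n\int W_n(qx)\,d\nu(x)\ge\delta^2-\tfrac23\varepsilon\delta.$$
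On the other hand, the integral is at most $\delta\max_{y\in A}|A\cap(y+qE_n)|/|E_n|$. ∎

**Sharpness.** Let $S(y)$ be the sum of the coordinates of $y$, and let $\alpha$ be normal in bases $2$ and $3$. The set $A=\{y:\{\alpha S(y)\}<1/3\}$ has density $1/3$. Fix any $q$, and let $2^t\|q$. In $\mathbb Z^2$ or $\mathbb Z^3$, every $\xi$ of length $q$ has $S(\xi)/2^t$ odd.

The vectors of length $2^iq$ in $\mathbb Z^3$ are the $2^i\xi$ with $|\xi|=q$. For infinitely many $i$, the number $2^i\alpha$ is so close to $2^{-t-1}$ modulo $1$ that every $\{\alpha S(2^i\xi)\}$ lies in $(1/3,2/3)$. Then $q\sqrt{4^i}$ is not a distance in $A$.

In $\mathbb Z^2$, the vectors of length $3^iq$ are the $3^i\xi$ with $|\xi|=q$. The same argument shows that infinitely many distances $q\sqrt{9^i}$ are missed.

### Proof of Theorem 3

Let $x\notin\mathbb Q^3$ and fix $u\in\mathbb R^3$. Then $H_n(x)\to\infty$, so $H_n(x+u/R)\to\infty$ by (2.4). Theorem 1 and Proposition 5.1 give
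$$W_n(x+u/R)\to0,\qquad W_n(u/R)\to\frac{\sin 2\pi|u|}{2\pi|u|}.\tag{7.1}$$
The functions $\omega\mapsto e(u\cdot\omega)$ span a dense subspace of $C(S^2)$. So (a) follows from Weyl's criterion.

In (b), the spectral measure $\nu$ of $F-\int F$ gives no mass to rational points. Hence $\int|W_n|^2d\nu\to0$ by dominated convergence.

For (c), apply (7.1) with $x=(t_i/\alpha_i)_i$ for each nonzero $t\in\mathbb Z^3$. This shows that $(\xi/R,(\xi_i/\alpha_i)_i)$ equidistributes in $S^2\times\mathbb T^3$. A positive integer $y$ has the form $\lfloor\alpha m\rfloor$ exactly when $\{y/\alpha\}>1-1/\alpha$, and $m$ is then unique. ∎

### Point scatterers

Place point scatterers at $x_1,\dots,x_N\in\mathbb T^3$, and normalize the Laplacian to have eigenvalues $|\xi|^2$. An eigenfunction $\psi$ whose eigenvalue $\lambda$ is not an unperturbed eigenvalue is a combination of Green's functions. Up to a scalar,
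$$\widehat\psi(\xi)=\frac{u(\xi)}{|\xi|^2-\lambda},\qquad u(\xi)=\sum_ju_j\,e(-\xi\cdot x_j),\qquad\sum_j|u_j|^2=1.$$
Yesha treats one scatterer in phase space [Y1], and two scatterers in configuration space [Y2].

**Theorem 4.** Suppose that, for some $B$, we have $\operatorname{dist}(v(x_i-x_j),\mathbb Z^3)\gg v^{-B}$ for all $i\ne j$ and $v\in\mathbb N$. Let $\lambda\to\infty$ in such a way that the largest power of $4$ dividing the nearest integer $n_\lambda$ is $\lambda^{o(1)}$. Then, for any choice of the $u_j$, the functions $\psi/\|\psi\|_2$ equidistribute in the phase space $\mathbb T^3\times S^2$, in the sense of [Y1].

*Proof.* As in [Y1, §5], it suffices to test against symbols $e(\zeta\cdot y)Y(\xi/|\xi|)$ with $\zeta\in\mathbb Z^3$ and $Y$ a spherical harmonic. We may alter $\psi$ by $o(\|\psi\|_2)$ in $L^2$. Put $\mathcal L=\log\lambda$.

There is an admissible integer within distance $3$ of $\lambda$, and Theorem 1 gives $\mathbb E_\xi|u|^2\to1$ on its sphere. By (2.5), $\|\psi\|_2^2\ge\sqrt\lambda\,\mathcal L^{-o(1)}$.

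Discard the spheres $E_n$ with $|n-\lambda|>\mathcal L$. Discard also those with $n\ne n_\lambda$ for which $n$ is divisible by a power of $4$ exceeding $\mathcal L$. By (2.5), their total contribution to $\|\psi\|_2^2$ is at most $\sqrt\lambda\,\mathcal L^{-1/2+o(1)}$, which is negligible.

Each remaining sphere has $n=4^sn'$ with $n'$ admissible and $4^s=\lambda^{o(1)}$. Hence $H_{n'}(2^s(x_i-x_j))\to\infty$ uniformly, for $i\ne j$. As in (7.1), it follows that
$$\mathbb E_{\xi\in E_n}|u(\xi)|^2\,Y(\xi/|\xi|)$$
tends uniformly to the mean of $Y$ on $S^2$. This settles $\zeta=0$.

Taking $Y=1$ also shows that $|\widehat\psi(\xi)|^2\le\lambda^{-1/2+o(1)}\|\psi\|_2^2$ on these spheres. For $\zeta\ne0$, the $\xi$ for which both $\xi$ and $\xi+\zeta$ remain lie on $O(\mathcal L^2)$ circles. Each circle has $\lambda^{o(1)}$ lattice points, by the divisor bound. So the normalized matrix element is at most $\lambda^{-1/2+o(1)}$. ∎

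## References

[Bo] J. Bourgain, *A Szemerédi type theorem for sets of positive density in $\mathbb R^k$*, Israel J. Math. 54 (1986).

[Bu] K. Bulinski, *Spherical recurrence and locally isometric embeddings of trees into positive density subsets of $\mathbb Z^d$*, arXiv:1606.07596.

[Du] W. Duke, *Hyperbolic distribution problems and half-integral weight Maass forms*, Invent. Math. 92 (1988).

[DS] W. Duke, R. Schulze-Pillot, *Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids*, Invent. Math. 99 (1990).

[EMV] J. Ellenberg, P. Michel, A. Venkatesh, *Linnik's ergodic method and the distribution of integer points on spheres*, arXiv:1001.0897.

[FKW] H. Furstenberg, Y. Katznelson, B. Weiss, *Ergodic theory and configurations in sets of positive density*, in Mathematics of Ramsey Theory, Springer, 1990.

[GP] C. Giannitsi, E. A. Palsson, *Sharp thresholds for distance patterns in random subsets of $\mathbb Z^d$*, arXiv:2609.36022.

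[HB] D. R. Heath-Brown, *A new form of the circle method, and its application to quadratic forms*, J. Reine Angew. Math. 481 (1996).

[Ho] C. Hooley, *On the number of divisors of quadratic polynomials*, Acta Math. 110 (1963).

[HR] H. Halberstam, H.-E. Richert, *Sieve Methods*, Academic Press, 1974.

[Hua] Z. Huang, *Quantitative strong approximation for ternary quadratic forms I, II*, arXiv:2412.03350, arXiv:2412.05903.

[Hug] K. Hughes, *The discrete spherical averages over a family of sparse sequences*, J. Anal. Math. 138 (2019).

[IK] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, AMS, 2004.

[Li] B. Liu, *Improved zero-free half-planes for the quasi-Riemann hypothesis*, arXiv:2610.12234.

[LM] N. Lyall, Á. Magyar, *Distances and trees in dense subsets of $\mathbb Z^d$*, arXiv:1509.09298.

[M1] Á. Magyar, *Diophantine equations and ergodic theorems*, Amer. J. Math. 124 (2002).

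[M2] Á. Magyar, *On the distribution of lattice points on spheres and level surfaces of polynomials*, J. Number Theory 122 (2007).

[M3] Á. Magyar, *On distance sets of large sets of integer points*, Israel J. Math. 164 (2008).

[MSW] Á. Magyar, E. M. Stein, S. Wainger, *Discrete analogues in harmonic analysis: spherical averages*, Ann. of Math. 155 (2002).

[O] OpenAI, *The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\operatorname{Re}s>7/8$*, preprint, 30 September 2026, github.com/openai/math.

[Ve] A. Venkatesh, *Sparse equidistribution problems, period bounds and subconvexity*, Ann. of Math. 172 (2010).

[VW] R. C. Vaughan, T. D. Wooley, *Further improvements in Waring's problem*, Acta Math. 174 (1995).

[Y1] N. Yesha, *Quantum ergodicity for a point scatterer on the three-dimensional torus*, arXiv:1305.5952.

[Y2] N. Yesha, *Uniform distribution of eigenstates on a torus with two point scatterers*, arXiv:1606.07053.
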